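# Optimal detection with large sensor arrays in temporally correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A known signal that has crossed a multipath channel is to be detected from $N$ samples of an array of $M$ sensors, in stationary Gaussian noise with unknown $M\times M$ spectral density. We study the regime $M/N\to c$ for detectors that process $p+1$ consecutive samples jointly, with $(p+1)c<1$. The space–time GLRT statistic is asymptotically Gaussian, but its mean depends on the noise spectrum, even when the noise is autoregressive of order $p$. A correction computed from the data restores the nominal false alarm probability, and we obtain the resulting ROC curve. We then determine the best worst-case ROC curve over all detectors, for a given filter output SNR, and show that a corrected test attains it. In autoregressive noise of order $p$, detection at SNR of order $N^{-1/2}$, uniformly in the conditioning of the noise, is possible exactly when $(p+1)c<1$.

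**Index terms:** multichannel detection, GLRT, CFAR, minimax tests, random matrix theory.

## I. Introduction

When an array has almost as many sensors as there are training samples, the noise statistics cannot be estimated consistently, and classical detection theory does not apply. Hiltunen, Loubaton and Chevalier [1] analysed this situation for the generalized likelihood ratio test (GLRT) of a known signal in temporally white noise with unknown spatial covariance. The analysis was completed in [2] for a number of paths proportional to $N$. Temporal whiteness is essential in both works, because it makes the null distribution independent of the noise parameters.

Interference that has itself crossed a multipath channel is not temporally white. Receivers therefore use several consecutive array samples, through an autoregressive noise model [3], [4] or a space–time equalizer [5]. The associated block-Hankel matrices have been studied for white noise [6], and the spectra of sample autocovariance matrices for stationary noise [7]. In econometrics, [8] shows that many autocorrelated regressors can bias least squares. Power envelopes for invariant tests are known for independent samples and rank one alternatives [9]. We know of no large system result on the level, the power or the optimality of a detector when the whole spectral density matrix of the noise is unknown.

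The present paper answers these three questions. Write $\gamma=(p+1)c$.

1. Under $\mathrm H_0$ the GLRT statistic is asymptotically Gaussian. Its mean depends on the noise through a scalar function of frequency, the *leverage profile*. A threshold set for white noise can give a false alarm probability tending to $1$. A corrected test has asymptotically constant false alarm rate (CFAR).
2. Under $\mathrm H_1$ the same profile determines the mean and the ROC curve.
3. If a space–time filter with $p+1$ taps delivers an SNR of $t/\sqrt N$ at all frequencies, the best worst-case detection probability, over all detectors of level $\alpha$, tends to
$$\Phi\Big(t\sqrt{(1-\gamma)/\gamma}-z_\alpha\Big).$$
An explicit test attains this limit.
4. For autoregressive noise of order $p$, the value $\gamma=1$ is a sharp threshold.

Several tools come from earlier work. Conditioning on a symmetry of the sample goes back to Eaton and Efron [10]. Quadratic forms with deleted diagonal are treated in [11] and used for many-instrument regression in [12]. The profile equation is of the type studied in [13], and its stability argument is in the spirit of [14]. Our least favourable prior adapts a construction of Kiefer and Schwartz [15] to time series.

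Section II gives the model and the statistics, and Section III recalls the known regimes. Section IV states the results with outlines of the proofs, and Section V concludes. Complete proofs are in the Appendices.

**General notations.** The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $|\cdot|$ is the Euclidean norm. We write $\int\varphi=\frac1{2\pi}\int_0^{2\pi}\varphi(\omega)d\omega$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. A random variable is $O_2(a_N)$ or $o_2(a_N)$ if its $L^2$ norm is $O(a_N)$ or $o(a_N)$. The letter $C$ denotes positive constants independent of $N$.

## II. Presentation of the problem

The receiver observes the $M$-dimensional vectors
$$y_n=\sum_{|l|\le q}h_l\,s_{n-l}+v_n,\qquad n=1-p,\dots,N. \tag{1}$$
The sequence $(s_n)$ is known, and the channel $h(\omega)=\sum_l h_le^{-il\omega}$ is unknown. We test $\mathrm H_0: h=0$ against $\mathrm H_1:h\neq0$.

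**Assumption 1.** The integers $p,q\ge0$ and $L\ge1$ are fixed, $c_N=M/N\to c>0$, and $\gamma_N=(p+1)c_N\to\gamma<1$.

**Assumption 2.** The noise is $v_n=\sum_{k\in\mathbb Z}G_k\varepsilon_{n-k}$, with $\varepsilon_n$ i.i.d. $\mathcal N_{\mathbb C}(0,I_M)$. For a fixed $\kappa$, the function $G(\omega)=\sum_kG_ke^{-ik\omega}$ satisfies
$$\sum_k(1+|k|)\|G_k\|\le\kappa,\qquad \sup_\omega\|G(\omega)^{-1}\|\le\kappa .$$

We denote by $\mathcal N_\kappa$ the set of the resulting spectral densities $F=GG^*$. The matrices $F(\omega)$ need not commute. The statistics below are invariant under $y_n\mapsto Ay_n$, so the results also cover $AFA^*$ for any invertible $A$. The noise is called AR($p$) if $F^{-1}$ is a trigonometric polynomial of degree at most $p$.

**Assumption 3.** The sequence $(s_n)$ is $N$-periodic and uniformly bounded. For each $k$, $\frac1N\sum_{n=1}^Ns_{n+k}\bar s_n\to\mathbb 1_{k=0}$. Moreover $\sup_\omega|\sum_{n=1}^Ns_ne^{-in\omega}|=o(N^{3/4})$.

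Zadoff–Chu sequences and maximal length sequences, sent with a cyclic extension, satisfy Assumption 3.

Put $d=(p+1)M$ and $Y_n=(y_n^T,\dots,y_{n-p}^T)^T$, and define
$$X=N^{-1/2}(Y_1,\dots,Y_N),\qquad U=N^{-1/2}(s_{n-l})_{0\le l<L,\;1\le n\le N},\qquad P=X^*(XX^*)^{-1}X.$$
A prime indicates that the lags $0,\dots,p$ are replaced by $1,\dots,p$. Thus $X'$ is $X$ without its first $M$ rows, and $P'$ projects on its row space.

Consider the regression of $y_n$ on $y_{n-1},\dots,y_{n-p}$ and $s_n,\dots,s_{n-L+1}$, with unknown coefficients and unknown innovation covariance. The GLRT for the absence of the $s$ terms compares two residual covariance determinants. Expanding the Gram determinant of the rows of $X$ and $U$ in two different orders shows that the log-likelihood ratio, divided by $N$, is
$$\eta_N=\log\det U(I-P')U^*-\log\det U(I-P)U^*. \tag{2}$$
For $p=0$ this is the statistic of [1]. We do not assume that the noise is autoregressive. We also use the statistic of [1] applied to the stacked vectors $Y_n$:
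$$\xi_N=\log\det UU^*-\log\det U(I-P)U^*. \tag{3}$$

**Convention.** The statistic $\xi_N$ is (2) with an empty set of primed lags. Theorems 1 and 2 and their proofs apply to it, with $P'=0$, $g'=0$, and all terms containing $T'$ or $Q'$ omitted.

## III. Standard asymptotic analyses

For fixed $M$ and AR($p$) noise, classical likelihood theory gives $2N\eta_N$ a $\chi^2_{2ML}$ limit under $\mathrm H_0$, whatever the autoregressive coefficients.

For $M/N\to c$, $p=0$ and temporally white noise, [1] shows that $\eta_N$ is asymptotically Gaussian under $\mathrm H_0$, with mean $-L\log(1-c_N)$ and variance $Lc_N/(N(1-c_N))$. Under $\mathrm H_1$, with $UU^*=I$ and taps $H=(h_0,\dots,h_{L-1})$, the mean increases by $\log\det(I+H^*F^{-1}H)$.

In both regimes one threshold serves for all admissible noises. This property is lost when large dimension and temporal correlation occur together.

## IV. Main results

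Assumptions 1–3 hold unless stated otherwise. The noise and the channel may vary arbitrarily with $N$ within the stated bounds, so all limits are uniform over these bounds.

### A. The leverage profile

Let $\omega_j=2\pi j/N$, and let $\mathcal F=N^{-1/2}(e^{-in\omega_j})_{n,j}$ be the unitary Fourier matrix. The columns of $U\mathcal F$ are
$$u_j=N^{-1/2}\hat s_j\,e(\omega_j),\qquad \hat s_j=N^{-1/2}\sum_{n=1}^Ns_ne^{-in\omega_j},\qquad e(\omega)=(e^{-il\omega})_{0\le l<L}.$$
Put $\nu_j=|\hat s_j|^2/N$. By Assumption 3, $\sum_j\nu_j\delta_{\omega_j}$ converges weakly to the uniform distribution, and $\bar\nu=\max_j\nu_j=o(N^{-1/2})$.

The diagonal entries of $\hat P=\mathcal F^*P\mathcal F$ are the leverages of the frequencies. To describe them, set
$$D(\omega)=(1,e^{-i\omega},\dots,e^{-ip\omega})^T\otimes I_M,\qquad R(\omega)=D(\omega)F(\omega)D(\omega)^*.$$

**Proposition 1.** For $N$ large, the equation
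$$\frac{g(\omega)}{1-g(\omega)}=\frac1N\operatorname{Tr}R(\omega)T,\qquad T=\Big(\int(1-g)R\Big)^{-1} \tag{4}$$
has a unique continuous solution with values in $[0,1)$. This solution is Lipschitz and bounded away from $1$, uniformly in $N$, and $\int g=\gamma_N$.

In temporally white noise, $g$ is constant.

### B. Asymptotic behaviour under hypothesis $\mathrm H_0$

Define
$$\Lambda=\sum_j(1-g(\omega_j))u_ju_j^*,\qquad \mu_N=\log\det\Lambda'-\log\det\Lambda .$$
The following quantities are computed from the data alone:
$$\hat\Lambda=\sum_j(1-\hat P_{jj})u_ju_j^*,\qquad \hat\mu_N=\log\det\hat\Lambda'-\log\det\hat\Lambda,$$
$$\hat\sigma_N^2=\sum_{j\ne k}\Big|\hat P_{jk}\,u_k^*\hat\Lambda^{-1}u_j-\hat P'_{jk}\,u_k^*\hat\Lambda'^{-1}u_j\Big|^2 .$$
The *corrected test* decides $\mathrm H_1$ when $\eta_N>\hat\mu_N+z_\alpha\hat\sigma_N$.

**Theorem 1.** There are deterministic $\sigma_N$, with $C^{-1}\le N\sigma_N^2\le C$ for $N$ large, such that under $\mathrm H_0$
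$$\frac{\eta_N-\mu_N}{\sigma_N}\to_{\mathcal D}\mathcal N_{\mathbb R}(0,1). \tag{5}$$
Under $\mathrm H_0$, and under $\mathrm H_1$ with any channel, $\hat\mu_N-\mu_N=o_P(N^{-1/2})$ and $\hat\sigma_N/\sigma_N\to1$ in probability. Hence the false alarm probability of the corrected test tends to $\alpha$, uniformly over $\mathcal N_\kappa$. For $\xi_N$ with $L=1$,
$$N\sigma_N^2=\frac{\gamma-\int g^2}{(1-\gamma)^2}+o(1)\le\frac{\gamma}{1-\gamma}+o(1). \tag{6}$$

**Outline of the proof.** If the noise is made periodic, its Fourier coefficients have independent uniform phases. The diagonal of $\hat P$ does not depend on these phases and gives the mean. The off-diagonal part is a quadratic form in the phases and gives the Gaussian fluctuation. A resolvent comparison shows that periodization changes $\eta_N$ by $O_P(1/N)$.

The correction cannot be dispensed with.

**Proposition 2.** Let $L=2$ and $F(\omega)=|1-ae^{-i\omega}|^{-2}I_M$, with $a$ real and small. Under $\mathrm H_0$, the centering of $\eta_N$ is
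$$\mu_N=\begin{cases}-2\log(1-c)+c^2a^2+O(a^3)+o(1),&p=0,\\[2pt] 2\log\frac{1-c}{1-2c}+c^2a^2\big((1-c)^{-2}-1\big)+O(a^3)+o(1),&p=1.\end{cases}$$
In both cases, a deterministic threshold with asymptotic level $\alpha\in(0,1)$ for $a=0$ has false alarm probability tending to $1$ for every small $a\neq0$.

The first case is the test of [1]. In the second case, the autoregressive model behind the GLRT is correctly specified.

### C. Asymptotic behaviour under hypothesis $\mathrm H_1$

Let $\tilde U,\tilde e,\tilde\Lambda$ be defined as $U,e,\Lambda$, but with the delays $-q\le l\le\max(p+q,L-1)$. Let $E$ be the selection matrix such that $U=E\tilde U$. Let $\tilde H$ have blocks $\tilde H_{k,l}=h_{l-k}$, $0\le k\le p$. The signal part of $X$ is then $\tilde H\tilde U$, and $\tilde H\tilde e=Dh$. Put
$$\mathcal M=E\big(\tilde\Lambda^{-1}+\tilde H^*T\tilde H\big)^{-1}E^*,\qquad \mu_{N,1}=\log\det\mathcal M'-\log\det\mathcal M .$$

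**Theorem 2.**

(i) If $\max_l|h_l|$ is bounded, then $\eta_N=\mu_{N,1}+O_P(N^{-1/2})$.

(ii) If $\max_l|h_l|\to0$, then $(\eta_N-\mu_{N,1})/\sigma_N\to_{\mathcal D}\mathcal N_{\mathbb R}(0,1)$, and the corrected test has detection probability
$$P_d=\Phi\Big(\frac{\mu_{N,1}-\mu_N}{\sigma_N}-z_\alpha\Big)+o(1). \tag{7}$$

(iii) For $\xi_N$, if $\max_l|h_l|=O(N^{-1/4})$, then
$$\mu_{N,1}-\mu_N=\operatorname{Tr}(\bar\Lambda^{-1}m^*Tm)+o(N^{-1/2}), \tag{8}$$
where $\bar\Lambda=\int(1-g)ee^*$ and $m=\int(1-g)Dh\,e^*$.

**Outline of the proof.** The signal is a finite rank perturbation of $X$. An exact least squares identity reduces $\eta_N$ to finitely many bilinear forms of the noise.

**Remark 1.** For $p=0$ and white noise, $g=c_N$ and $T=F^{-1}/(1-c_N)$. The formula for $\mu_{N,1}$ then gives the mean found in [1].

### D. Optimal detection

For $w\in\mathbb C^d$ put $w(\omega)=D(\omega)^*w$. The filter output $w^*Y_n$ has signal response $w(\omega)^*h(\omega)$ and noise spectrum $w(\omega)^*F(\omega)w(\omega)$. The SNR that a filter with $p+1$ taps can guarantee at all frequencies is
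$$\varrho(F,h)=\sup_{w\neq0}\frac{\big(\min_\omega\operatorname{Re}w(\omega)^*h(\omega)\big)_+^2}{\max_\omega w(\omega)^*F(\omega)w(\omega)} .$$
It is at most the matched filter SNR, $\mathrm{SNR}(F,h)=\int h^*F^{-1}h$. The two coincide for a single tap $h_0$ in temporally white noise. For $t>0$, let
$$\mathcal A_{\kappa,t}=\big\{(F,h):\ F\in\mathcal N_\kappa,\ \max_l|h_l|\le\kappa N^{-1/4},\ \varrho(F,h)\ge t/\sqrt N\big\}.$$

**Theorem 3.** Let $q\ge p$ and $P^\star(t)=\Phi\big(t\sqrt{(1-\gamma)/\gamma}-z_\alpha\big)$.

(i) For every $\kappa$, the corrected test based on $\xi_N$ with $L=1$ satisfies
$$\liminf_N\ \inf_{\mathcal A_{\kappa,t}}P_d\ge P^\star(t).$$

(ii) Let $\kappa\ge\kappa_0(p,\gamma,t)$. Every sequence of tests, randomized or not, with $\limsup_N\sup_{\mathcal N_\kappa}P_{fa}\le\alpha$ satisfies
$$\limsup_N\ \inf_{\mathcal A_{\kappa,t}}P_d\le P^\star(t).$$
This remains true if both hypotheses are restricted to AR($p$) noise, and the alternative to channels with taps $h_{-p},\dots,h_0$ and $t\le\sqrt N\,\mathrm{SNR}\le2t$.

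No invariance, and no restriction to $p+1$ lags, is imposed on the tests in (ii).

**Outline of the proof.** Part (i) follows from (6) and (8) by the Cauchy–Schwarz inequality. For (ii), we put priors on the spectra $(I+w(\omega)w(\omega)^*)^{-1}$ for which the Neyman–Pearson statistic is exactly $\xi_N$. A convexity argument shows that these priors concentrate where the bound in (i) is an equality.

For the matched filter SNR we obtain the optimal rate and the exact sample size threshold. Let $\mathcal B_{\kappa,t}$ consist of the pairs of an AR($p$) noise in $\mathcal N_\kappa$ and a channel $h_0,\dots,h_q$, with $q\ge p$, such that $t\le\sqrt N\,\mathrm{SNR}\le2t$. In the next statement, "level $\alpha$" means asymptotic level $\alpha$ uniformly over the AR($p$) noises in $\mathcal N_\kappa$.

**Corollary 1.**

(i) Let $(p+1)c<1$. There is $\zeta>0$, depending on $\gamma,p,q$ but not on $\kappa$, such that the corrected test based on $\xi_N$ with $L=p+q+1$ satisfies $\liminf\inf_{\mathcal B_{\kappa,t}}P_d\ge\Phi(\zeta t-z_\alpha)$. For $\kappa$ large, every test of level $\alpha$ satisfies $\limsup\inf_{\mathcal B_{\kappa,t}}P_d\le P^\star(t)$.

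(ii) Let $(p+1)c\ge1$. For all $t,\delta>0$ there is $\kappa$ such that every test of level $\alpha$ satisfies $\limsup\inf_{\mathcal B_{\kappa,t}}P_d\le\alpha+\delta$.

## V. Conclusion

With a large array, unknown temporal correlation biases the GLRT by an amount that does not vanish. The bias is carried by the frequency-domain leverages, which are observable, so it can be removed. The corrected space–time test is asymptotically minimax, and $(p+1)M$ samples is the threshold for AR($p$) noise.

The results require Gaussian noise and fixed $p$ and $L$. For channels that do not vanish we have obtained the centering and the order of the fluctuations, but not their law. For the matched filter SNR, the exact minimax constant remains open.

## Appendix A. Useful technical results

Write $\mathcal G(\omega)=D(\omega)G(\omega)=\sum_k\mathcal G_ke^{-ik\omega}$, so that $\sum_k(1+|k|)\|\mathcal G_k\|\le C$. Let $X_0$ be the noise part of $X$. In the *periodic model*, $\varepsilon_n$ is replaced by $\varepsilon_{n\bmod N}$, with representatives $1,\dots,N$. Its noise matrix is denoted $X^\circ$. The columns of $X^\circ\mathcal F$ are
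$$x_j=N^{-1/2}\mathcal G(\omega_j)\hat\varepsilon_j,$$
where the Fourier coefficients $\hat\varepsilon_j$ are i.i.d. $\mathcal N_{\mathbb C}(0,I_M)$.

We often use *phase invariance*. Multiplying the $\hat\varepsilon_j$ by unimodular numbers $\theta_j$ preserves their law and the matrix $Q=(X^\circ X^{\circ*})^{-1}$, and it multiplies $\hat P_{jk}=x_j^*Qx_k$ by $\bar\theta_j\theta_k$. Everything in this appendix also applies to primed matrices.

We need an elementary fact.

**(S)** For $\delta>0$ and $r\in\mathbb N$ there is $a>0$ with the following property. Any polynomial of degree at most $r$ in $e^{i\omega}$, with coefficient vector of norm at least $1$, has modulus at least $a$ outside at most $r$ arcs of total normalized length $\delta$.

To see this, factor the polynomial and remove a short arc around the argument of each root.

**Lemma 1.** Let $Z$ be $X_0$, $X^\circ$, or $X^\circ\mathcal F$ with one or two columns deleted. For each $r$, $\mathbb E\|Z\|^r$ and $\mathbb E\|(ZZ^*)^{-1}\|^r$ are bounded for $N$ large.

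*Proof.* We use a net argument, as in [16]. Both $X_0$ and $X^\circ$ have the form $N^{-1/2}\sum_k\mathcal G_kW_k$, with standard Gaussian $M\times N$ matrices $W_k$. By convexity, $\mathbb E\exp(N\|Z\|^2/C)\le e^{CN}$. Hence $\mathbb P(\|Z\|>A)\le e^{-NA^2/C}$ for $A$ large.

Choose $\delta>0$ with $(1+\delta)\gamma<1-4\delta$, and fix a unit vector $w\in\mathbb C^d$. The vector $\sqrt N\,w^*X^\circ$ has a circulant covariance with eigenvalues
$$w^*R(\omega_j)w\ge\kappa^{-2}|w(\omega_j)|^2 .$$
Apply (S) to the component of $w(\omega)$ along the largest block of $w$. At least $(1-2\delta)N$ of these eigenvalues exceed $C^{-1}$.

The covariance of $\sqrt N\,w^*X_0$ differs from the circulant one by at most $\sum_k|k||r_k|\le C$ in trace norm, where $(r_k)$ is the autocovariance of the stacked noise filtered by $w$. So in all cases at least $(1-3\delta)N$ eigenvalues exceed $C^{-1}$. Bounding the Gaussian density on these coordinates gives
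$$\mathbb P(|w^*Z|\le2t)\le(Ct)^{2(1-3\delta)N}.$$
Take $A=t^{-\delta}$ and a $(t/A)$-net of the unit sphere with at most $(3A/t)^{2d}$ points. For all $t$ below a fixed $t_0$ we obtain
$$\mathbb P\big(\lambda_{\min}(ZZ^*)\le t^2\big)\le(Ct^{\delta})^N+\exp(-Nt^{-2\delta}/C).$$
The moment bounds follow. ∎

Let $Q_j$ and $Q_{jk}$ be defined as $Q$, with the indicated columns deleted. Put $g_j=g(\omega_j)$.

**Lemma 2.** In the periodic noise-only model, the following hold uniformly in $j\ne k$ and in bounded deterministic vectors $a,b,u$.

(a) For deterministic $B$ of the appropriate size, $\operatorname{Var}\operatorname{Tr}(BQ)$ and $\operatorname{Var}\operatorname{Tr}(B\hat P)$ are at most $C\|B\|_F^2/N$.

(b) $\hat P_{jj}=g_j+O_2(N^{-1/2})$ and $\mathbb E\hat P_{jj}=g_j+O(1/N)$.

(c) $a^*Qb=a^*Tb+O_2(N^{-1/2})$, and $a^*QX^\circ u^*=O_2(N^{-1/2})$ for a row vector $u$.

(d) $\hat P_{jk}=(1-g_j)(1-g_k)\,x_j^*Q_{jk}x_k+o_2(N^{-1/2})$, and $\mathbb E|\hat P_{jk}|^2\le C/N$.

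*Proof of Lemma 2 and Proposition 1.*

*First step: variances.* Differentiation gives
$$\|dQ\|_F\le2\|Q\|^{3/2}\|dX^\circ\|_F,\qquad \|d\hat P\|_F\le2\|Q\|^{1/2}\|dX^\circ\|_F,\qquad \|dX^\circ\|_F\le CN^{-1/2}|d\hat\varepsilon|. \tag{9}$$
The Gaussian Poincaré inequality and Lemma 1 yield (a). The singular set causes no difficulty. It lies in a complex hypersurface, so almost every line parallel to a real coordinate axis avoids it, and the gradients are square integrable.

*Second step: an approximate solution of (4).* Let $B_1,B_2$ be bounded deterministic $d\times M$ matrices. Condition on $Q_j$, and use (a) together with $|\operatorname{Tr}B(Q_j-Q)|\le\|B\|\|Q_j\|$. This gives
$$N^{-1}\hat\varepsilon_j^*B_1^*Q_jB_2\hat\varepsilon_j=N^{-1}\mathbb E\operatorname{Tr}(B_1^*QB_2)+O_2(N^{-1/2}), \tag{10}$$
where the error has mean $O(1/N)$. The same holds with $Q_{jk}$ in place of $Q_j$.

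Put $\hat\tau_j=x_j^*Q_jx_j$ and $\tau(\omega)=N^{-1}\mathbb E\operatorname{Tr}R(\omega)Q$. The function $\tau$ is uniformly bounded and Lipschitz. The rank one inversion formula gives
$$Qx_j=\frac{Q_jx_j}{1+\hat\tau_j},\qquad 1-\hat P_{jj}=\frac1{1+\hat\tau_j}.$$
By (10) and Taylor's formula, $(1+\hat\tau_j)^{-1}-(1+\tau(\omega_j))^{-1}$ is $O_2(N^{-1/2})$ and has mean $O(1/N)$.

Let $T_1=(\int R/(1+\tau))^{-1}$. It is bounded, because $\int R\ge\kappa^{-2}I$. Since $I=\sum_jQx_jx_j^*$, for bounded $B$ we get
$$\operatorname{Tr}B=\sum_j\mathbb E\frac{x_j^*BQ_jx_j}{1+\hat\tau_j}=\sum_j\Big[\frac{\mathbb E\operatorname{Tr}BQR(\omega_j)}{N(1+\tau(\omega_j))}+O(1/N)\Big]=\mathbb E\operatorname{Tr}(BQT_1^{-1})+O(1).$$
For positive continuous $f$, define $\Psi(f)(\omega)=N^{-1}\operatorname{Tr}R(\omega)(\int R/f)^{-1}$. Equation (4) reads $f=1+\Psi(f)$, with $f=1/(1-g)$. The choice $B=T_1R(\omega)$ shows that $f_1=1+\tau$ satisfies
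$$\sup_\omega|f_1-1-\Psi(f_1)|\le\delta \tag{11}$$
with $\delta=O(1/N)$.

*Third step: existence and stability.* The map $\Psi$ is order preserving and homogeneous of degree one. If (11) holds with $\delta<1$, then $f_2=f_1/(1-\delta)$ satisfies $f_2\ge1+\Psi(f_2)$. The iterates of $f\mapsto1+\Psi(f)$ started at $1$ therefore increase to a solution $f\le f_2$. This solution is uniformly bounded and Lipschitz.

Now let $f$ be any solution, let $f_1$ be any positive continuous function satisfying (11), and put $\lambda=\max f_1/f$. At a maximizing point, $\lambda f\le1+\delta+\lambda(f-1)$, so $\lambda\le1+\delta$. The minimum is treated in the same way. Hence
$$(1-\delta)f\le f_1\le(1+\delta)f. \tag{12}$$
This proves uniqueness. Multiplying (4) by $1-g$ and integrating gives $\int g=d/N$, which completes Proposition 1. It also follows that $1/(1+\tau)=1-g+O(1/N)$ and $\|T_1-T\|=O(1/N)$. This gives (b).

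*Fourth step: bilinear forms.* We have $a^*Q_jx_j\,x_j^*b=O_2(1/N)$ and $\mathbb E|a^*(Q_j-Q)b|=O(1/N)$. Hence
$$a^*b=\sum_j\mathbb E\frac{a^*Q_jx_jx_j^*b}{1+\hat\tau_j}=\mathbb E\,a^*QT_1^{-1}b+O(N^{-1/2}).$$
With (a), this gives the first part of (c). The variables $a^*Qx_j$ are $O_2(N^{-1/2})$, and they are orthogonal by phase invariance. This gives the second part.

Finally,
$$\hat P_{jk}=\frac{x_j^*Q_{jk}x_k}{(1+\hat\tau_j)(1+x_k^*Q_{jk}x_k)} .$$
The numerator has $L^4$ norm $O(N^{-1/2})$. The inverse of the denominator is at most $1$ and equals $(1-g_j)(1-g_k)+O_2(N^{-1/2})$. Hölder's inequality gives (d). ∎

To return to stationary noise, we use
$$\mathcal L(Z)=\begin{pmatrix}0&Z\\Z^*&-I\end{pmatrix}^{-1}=\begin{pmatrix}Q_Z&Q_ZZ\\Z^*Q_Z&P_Z-I\end{pmatrix},$$
where $Q_Z=(ZZ^*)^{-1}$ and $P_Z=Z^*Q_ZZ$. A *test vector* is either $(a,0)$ with $a$ bounded and deterministic, or $(0,u^*)$ with $u$ a row of $\tilde U$.

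**Lemma 3.** For test vectors $z_1,z_2$,
$$z_1^*\big(\mathcal L(X_0)-\mathcal L(X^\circ)\big)z_2=O_P(1/N).$$
Moreover $\|P_{X_0}-P_{X^\circ}\|_1=O_P(1)$.

*Proof.* Column $n$ of $X_0-X^\circ$ is $N^{-1/2}\sum_k\mathcal G_k(\varepsilon_{n-k}-\varepsilon_{(n-k)\bmod N})$. A given $k$ contributes for at most $|k|$ values of $n$. Thus
$$X_0-X^\circ=\sum_it_i\,b_if_i^*,\qquad t_i\ge0,\quad\sum_it_i\le C .$$
Here each $f_i$ is a canonical basis vector, and each $b_i$ has the form $b=N^{-1/2}B\varepsilon_n$ with $B$ deterministic and $\|B\|\le1$.

Write $\mathcal L=\mathcal L(X_0)$ and $\mathcal L^\circ=\mathcal L(X^\circ)$. We claim that for every such $b,f$ and every test vector $z$,
$$(b,0)^*\mathcal L^\circ z=O_2(N^{-1/2}),\qquad(0,f)^*\mathcal L^\circ z=O_2(N^{-1/2}). \tag{13}$$
Let $\chi$ be the first block of $\mathcal L^\circ z$, that is $Qa$ or $QX^\circ u^*$. The second quantity in (13) equals $(X^\circ f)^*\chi$ up to an entry of $u^*$, which is $O(N^{-1/2})$. Since $X^\circ f$ is a summable combination of vectors $b$, it suffices to bound $b^*\chi$.

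If $n\notin[1,N]$, the bound follows from independence. Otherwise
$$b^*\chi=N^{-1/2}\sum_je^{-in\omega_j}\,\hat b_j^*\chi,\qquad \hat b_j=N^{-1/2}B\hat\varepsilon_j .$$
The matrix $\hat B=(\hat b_1,\dots,\hat b_N)$ has a spectral norm with bounded moments.

For $\chi=Qa$, the terms are orthogonal by phase invariance. The second moment is therefore $N^{-1}\mathbb E|\hat B^*Qa|^2\le C/N$.

For $\chi=\sum_kQx_k\bar{\hat u}_k$, where $\hat u=u\mathcal F$, the terms $\hat b_j^*Qx_k$ with $j\neq k$ are orthogonal. Their contribution has second moment at most $N^{-1}|u|^2\,\mathbb E\|\hat B\|^2\|Q\|\le C/N$. For $j=k$, (10) gives
$$\hat b_j^*Qx_j=\varphi(\omega_j)+O_2(N^{-1/2}),\qquad \varphi(\omega)=(1-g(\omega))N^{-1}\mathbb E\operatorname{Tr}(B^*Q\mathcal G(\omega)).$$
The errors contribute $O_2(N^{-1}\sum_j|\hat u_j|)=O_2(N^{-1/2})$. The function $\varphi=\sum_k\varphi_ke^{ik\omega}$ is uniformly bounded and Lipschitz, so $\sum_k|\varphi_k|\le C$. Its contribution is $\sum_k\varphi_k\bar u_{n-k}$, where $u_n$ now denotes the periodically extended entries of the row $u$. This is $O(N^{-1/2})$ because $(s_n)$ is bounded. So (13) holds.

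Let $\Delta=\mathcal L^{-1}-(\mathcal L^\circ)^{-1}$, the Hermitian matrix with off-diagonal block $X_0-X^\circ$. By (13),
$$\mathbb E|z_1^*\mathcal L^\circ\Delta\mathcal L^\circ z_2|\le C/N,\qquad \mathbb E|\Delta\mathcal L^\circ z|\le CN^{-1/2}.$$
By Lemma 1, $\|\mathcal L\|$ and $\|\mathcal L^\circ\|$ are $O_P(1)$. The first assertion now follows from
$$\mathcal L-\mathcal L^\circ=-\mathcal L^\circ\Delta\mathcal L^\circ+\mathcal L^\circ\Delta\mathcal L\Delta\mathcal L^\circ .$$
The second follows from $\mathcal L-\mathcal L^\circ=-\mathcal L\Delta\mathcal L^\circ$ and $\mathbb E\|\Delta\|_1\le C$. ∎

## Appendix B. Proofs of Theorems 1 and 2 and Proposition 2

### Proof of Theorem 1

The first three steps take place in the periodic model.

*First step: linearization.* Since $UU^*\to I$, the matrices $\Lambda$ and $\Lambda^{-1}$ are bounded. We have
$$U(I-P)U^*=\hat\Lambda-\sum_{j\neq k}u_j\hat P_{jk}u_k^* .$$
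By Lemma 2(a,b), the entries of $\hat\Lambda-\Lambda$ have mean $O(1/N)$ and variance $O(\bar\nu/N)$. By phase invariance and Lemma 2(d), the off-diagonal sum is $O_2(N^{-1/2})$. Thus
$$\hat\Lambda=\Lambda+o_P(N^{-1/2}),\qquad U(I-P)U^*=\Lambda+O_P(N^{-1/2}). \tag{14}$$
Expanding both determinants in (2) gives
$$\eta_N-\mu_N=\sum_{j,k}K_{jk}+o_P(N^{-1/2}),$$
where $K$ is the Hermitian matrix with zero diagonal and
$$K_{jk}=\hat P_{jk}\,u_k^*\Lambda^{-1}u_j-\hat P'_{jk}\,u_k^*\Lambda'^{-1}u_j\qquad(j\ne k).$$
Define $\sigma_N^2=\mathbb E\|K\|_F^2$.

*Second step: the variance.* Introduce the $M\times M$ kernel
$$\Gamma(\omega,\vartheta)=(1-g(\omega))(1-g(\vartheta))\;e(\vartheta)^*\Lambda^{-1}e(\omega)\;D(\omega)^*QD(\vartheta)$$
and its primed analogue, and put
$$V(\omega,\vartheta)=N^{-1}\mathbb E\big\|G(\omega)^*(\Gamma-\Gamma')(\omega,\vartheta)\,G(\vartheta)\big\|_F^2 .$$
Use Lemma 2(d), integrate over $\hat\varepsilon_j$ and $\hat\varepsilon_k$, and note that $\|Q_{jk}-Q\|_F=O_2(1)$. This gives, uniformly in $j\ne k$,
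$$N\,\mathbb E|K_{jk}|^2=\nu_j\nu_k\big(V(\omega_j,\omega_k)+o(1)\big).$$
The functions $V$ are uniformly bounded and Lipschitz, and $\sum_j\nu_j^2\to0$. Hence $N\sigma_N^2=\iint V+o(1)$, which is bounded.

For the lower bound, view $\Gamma$ and $\Gamma'$ as nonnegative integral operators on $\mathbb C^M$-valued functions. The kernel $e(\vartheta)^*e(\omega)D(\omega)^*D(\vartheta)$ dominates the projector on trigonometric polynomials with frequencies $1-L,\dots,p$. Since $Q\ge\|X^\circ\|^{-2}I$ and $1-g\ge C^{-1}$, the operator $\Gamma$ has $M(p+L)$ eigenvalues larger than $C^{-1}\|X^\circ\|^{-2}$.

The range of $\Gamma'$ consists of $1-g'$ times polynomials with frequencies $2-L,\dots,p$. Its rank is therefore at most $M(p+L-1)$. By Weyl's inequality, $\Gamma-\Gamma'$ has $M$ eigenvalues larger than $C^{-1}\|X^\circ\|^{-2}$. Using $\|G^{-1}\|\le\kappa$, we get $\iint V\ge C^{-1}$.

For $\xi_N$, write $V=|e(\vartheta)^*\Lambda^{-1}e(\omega)|^2V_0$, where $V_0(\omega_j,\omega_k)=N\mathbb E|\hat P_{jk}|^2+o(1)$. Since $\hat P$ is a projector,
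$$\iint V_0=\frac1N\mathbb E\Big(d-\sum_j\hat P_{jj}^2\Big)+o(1)=\gamma-\int g^2+o(1).$$
For $L=1$ we have $\Lambda\to1-\gamma$. Together with $\int g^2\ge\gamma_N^2$, this gives (6). For general $L$ it gives
$$N\sigma_N^2\le L^2\gamma\,\|\bar\Lambda^{-1}\|^2+o(1). \tag{15}$$

*Third step: the Gaussian limit.* Apart from its deleted diagonal, $K$ is a bounded linear combination of finitely many matrices $D_1\hat PD_2$ and $D_1\hat P'D_2$, with diagonal $D_i$ of norm at most $\bar\nu^{1/2}$. Thus $\|K\|\le C\bar\nu=o(\sigma_N)$, and $\|K\|_F$ is $C\bar\nu$-Lipschitz in $(\hat P,\hat P')$ for the Frobenius norm. By (9) and the Poincaré inequality, $\operatorname{Var}\|K\|_F\le C\bar\nu^2/N$. Hence $\|K\|_F/\sigma_N\to1$ in probability.

By phase invariance, $\sum K_{jk}$ has the law of $\theta^*K\theta$, where the $\theta_j$ are uniform on the unit circle, mutually independent, and independent of $K$. Condition on $K$, and normalize it to $\|K\|_F=1$. Replace the $\theta_j$ one at a time by standard complex Gaussian variables. The form is real-affine in each $\theta_j$, and the first two moments match. The expectation of a function with bounded third derivative therefore changes by at most
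$$C\sum_j\Big(\sum_k|K_{jk}|^2\Big)^{3/2}\le C\|K\|.$$
The Gaussian form has the law of $\sum_i\lambda_i(K)(\mathcal E_i-1)$, with i.i.d. standard exponential $\mathcal E_i$. As $\|K\|\to0$ in probability, Lyapunov's theorem gives (5) in the periodic model.

*Fourth step: stationary noise and estimators.* By Lemma 3, passing to stationary noise changes $U(I-P)U^*$ and $U(I-P')U^*$ by $O_P(1/N)$. This proves (5).

Adding a signal perturbs $X$ by a matrix of bounded rank, so it changes $P$ and $P'$ by $O(1)$ in trace norm. With Lemma 3, under either hypothesis both projectors are within $O_P(1)$ in trace norm of their periodic noise-only versions. Consequently $\hat\Lambda$, $\hat\Lambda'$ and $\|K\|_F$ change by $O_P(\bar\nu)=o_P(N^{-1/2})$. Finally, replacing $\Lambda,\Lambda'$ by $\hat\Lambda,\hat\Lambda'$ in $K$ changes $\|K\|_F$ by $o_P(N^{-1/2})$, by (14) and Lemma 2(d). ∎

### Proof of Theorem 2

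Write $X=X_0+\tilde H\tilde U$ and $Q_0=(X_0X_0^*)^{-1}$, and set
$$\Omega=\tilde U(I-P_{X_0})\tilde U^*,\qquad\Xi=\tilde H^*Q_0X_0\tilde U^*,\qquad\Theta=\tilde H^*Q_0\tilde H .$$
For any vector $a$,
$$a^*\tilde U(I-P)\tilde U^*a=\min_w\big|\tilde U^*(a-\tilde H^*w)-X_0^*w\big|^2 .$$
Put $b=a-\tilde H^*w$ and $z=w-Q_0X_0\tilde U^*b$. The problem becomes the minimization of $b^*\Omega b+z^*Q_0^{-1}z$ subject to $(I+\Xi)b+\tilde H^*z=a$. Hence
$$U(I-P)U^*=E\big[(I+\Xi)\Omega^{-1}(I+\Xi)^*+\Theta\big]^{-1}E^*. \tag{16}$$
Lemma 2(c), Lemma 3, and (14) applied to $\tilde U$ give
$$\Omega=\tilde\Lambda+O_P(N^{-1/2}),\qquad \Xi=O_P(\|\tilde H\|N^{-1/2}),\qquad \Theta=\tilde H^*T\tilde H+O_P(\|\tilde H\|^2N^{-1/2}).$$
The same holds with primes, and (i) follows.

Let $\phi_H(\Omega)=\log\det E(\Omega^{-1}+\tilde H^*T\tilde H)^{-1}E^*$. Near $\tilde\Lambda$, the derivative of $\phi_H-\phi_0$ is $O(\|\tilde H\|^2)$. If $\tilde H\to0$, (16) therefore gives
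$$\log\det U(I-P)U^*-\log\det\mathcal M=\phi_0(\Omega)-\phi_0(\tilde\Lambda)+o_P(N^{-1/2}).$$
The right-hand side is the corresponding centered term under $\mathrm H_0$. Theorem 1 then gives (ii), including (7).

For (iii), expand
$$\mathcal M=\Lambda-(\tilde H\tilde\Lambda E^*)^*T(\tilde H\tilde\Lambda E^*)+O(1/N),$$
and use $\tilde\Lambda-\int(1-g)\tilde e\tilde e^*\to0$ and $\tilde H\tilde e=Dh$. ∎

Both proofs also establish Theorems 1 and 2 in the periodic model.

### Proof of Proposition 2

We have $F=(1+2a\cos\omega+O(a^2))I$. Try $1-g=(1-\gamma_N)(1+2x\cos\omega)$ with $x=O(a)$.

With one lag, so that $\gamma_N=c_N$, the right-hand side of (4) is $\frac{\gamma_N}{1-\gamma_N}(1+2a\cos\omega)+O(a^2)$. With two lags, so that $\gamma_N=2c_N$, it is $\frac{\gamma_N}{1-\gamma_N}(1+(a-x)\cos\omega)+O(a^2)$. In both cases the left-hand side is $(\gamma_N-2x\cos\omega)/(1-\gamma_N)+O(a^2)$.

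So (4) holds up to $O(a^2)$ with $x=-c_Na$ for one lag, and with $x=-c_Na/(1-c_N)$ for two lags. By (12), the true profile is within $O(a^2)$ of the trial one. Since its integral is exactly $\gamma_N$,
$$\log\det\Lambda=2\log(1-\gamma_N)-x^2+O(a^3)+o(1).$$
For $p=1$, $g'$ is the one-lag profile, and the formulas follow. The last assertion holds because $\eta_N-\mu_N\to0$ in probability. ∎

## Appendix C. Proofs of Theorem 3 and Corollary 1

### Proof of Theorem 3(i)

For $L=1$ we have $\bar\Lambda=1-\gamma_N$. For any $w\neq0$,
$$m^*Tm\ge\frac{|w^*m|^2}{w^*T^{-1}w}=\frac{\big|\int(1-g)\,w(\omega)^*h(\omega)\big|^2}{\int(1-g)\,w(\omega)^*F(\omega)w(\omega)} .$$
Since $\int(1-g)=1-\gamma_N$, it follows that $m^*Tm\ge(1-\gamma_N)\varrho(F,h)$. By (8), $\mu_{N,1}-\mu_N\ge(t+o(1))/\sqrt N$. Now apply (6) and (7). ∎

### Proof of Theorem 3(ii)

We begin in the periodic model, where the data are $y_1,\dots,y_N$ and the $Y_n$ are formed with cyclic indices. Take $L=1$, fix $t_1\in(t,2t)$, and put $\beta_1^2=t_1/(\gamma\sqrt N)$.

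*First step: the priors.* For $\beta\in\{0,\beta_1\}$, consider the following density on pairs $(w,y)$, with $w\in\mathbb C^d$:
$$J_\beta(w,y)\propto\exp\Big(-\sum_n|y_n|^2-\sum_n|w^*Y_n-\beta s_n|^2\Big).$$
Complete the square at each frequency. Given $w$, the data follow the periodic model with
$$F_w(\omega)=\big(I+w(\omega)w(\omega)^*\big)^{-1},\qquad h_w(\omega)=\beta F_w(\omega)w(\omega)=\frac{\beta\,w(\omega)}{1+|w(\omega)|^2}.$$
The marginal of $w$ is
$$\pi_\beta(w)\propto\prod_j\frac1{1+|w(\omega_j)|^2}\,\exp\Big(-\beta^2\sum_j\frac{|\hat s_j|^2}{1+|w(\omega_j)|^2}\Big).$$
The next step shows that it is integrable. Integrating over $w$ instead, the marginal of $y$ is proportional to
$$e^{-\sum|y_n|^2}\,\det(XX^*)^{-1}\exp\big(-N\beta^2\,U(I-P)U^*\big).$$
The likelihood ratio between the two mixtures is therefore an increasing function of $\xi_N$.

*Second step: concentration of the priors.* Let $\Sigma=(w_k^*w_l)_{0\le k,l\le p}$ be the Gram matrix of the blocks of $w$. Then $|w(\omega_j)|^2=a_j^*\Sigma a_j$, with $a_j=(e^{ik\omega_j})_{0\le k\le p}$. Write $\Sigma=\rho\,e^B$, with $B$ Hermitian and $\rho=c_N/(1-\gamma_N)$.

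The image of Lebesgue measure is proportional to $\det\Sigma^{M-p-1}d\Sigma$, hence to $e^{M\operatorname{Tr}B}\jmath(B)\,dB$. In terms of the eigenvalues $b_i$ of $B$,
$$\jmath(B)=\prod_{i<k}\Big(\frac{\sinh((b_i-b_k)/2)}{(b_i-b_k)/2}\Big)^2\in[1,e^{C\|B\|}].$$
Under $\pi_\beta$, the density of $B$ is thus proportional to $\jmath(B)\exp(-N\mathcal I(B)-\mathcal S(B))$, where
$$\mathcal I(B)=\frac1N\sum_j\log(1+\rho\,a_j^*e^Ba_j)-c_N\operatorname{Tr}B .$$
The term $\mathcal S$ comes from the exponential factor of $\pi_\beta$. It satisfies $|\mathcal S(B)-\mathcal S(0)|\le C\sqrt N\|B\|$.

Fix $B$ with $\|B\|_F=1$ and orthonormal eigenvectors $\phi_i$, and let $\psi(r)=\mathcal I(rB)$. Since $\frac1N\sum_ja_ja_j^*=I$ and $1+\rho(p+1)=1/(1-\gamma_N)$, we have $\psi'(0)=0$.

The second derivative $\psi''(r)$ is the average over $j$ of the variance of a discrete law. That law gives weight proportional to $1$ to the value $0$, and weight proportional to $\rho|a_j^*\phi_i|^2e^{rb_i}$ to the value $b_i$. So $\psi$ is convex, and for $0\le r\le1$,
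$$\psi''(r)\ge\frac1{CN}\sum_j\sum_i|a_j^*\phi_i|^2b_i^2=\frac1C .$$
Consequently
$$C^{-1}\min(\|B\|_F^2,\|B\|_F)\le\mathcal I(B)-\mathcal I(0)\le C\|B\|_F .$$
The matrix $B$ has fixed dimension. Comparing the mass of $\{\|B\|_F>N^{-1/3}\}$ with that of $\{\|B\|_F\le1/N\}$ shows that $\pi_\beta$ is integrable and that
$$\mathcal W=\{w:\|B\|_F\le N^{-1/3}\}$$
has probability tending to $1$ under both priors. On $\mathcal W$, uniformly in $\omega$,
$$|w(\omega)|^2=\frac{\gamma_N}{1-\gamma_N}+O(N^{-1/3}),\qquad w(\omega)^*F_w(\omega)w(\omega)=\gamma_N+O(N^{-1/3}). \tag{17}$$

*Third step: the parameters are admissible.* Let $w\in\mathcal W$. The noise $F_w$ is AR($p$). Its inverse is a uniformly bounded trigonometric polynomial, and $F_w^{-1}\ge I$. Hence $G=F_w^{1/2}$ extends analytically and boundedly to a fixed strip, and $\|G_k\|$ decays exponentially, uniformly on $\mathcal W$. In particular $F_w\in\mathcal N_{\kappa_0}$ for a suitable $\kappa_0$.

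For $\beta=\beta_1$, replace $h_w$ by $\bar h_w(\omega)=\beta_1(1-\gamma_N)w(\omega)$. This channel has taps $-p,\dots,0$, of norm $O(N^{-1/4})$. By (17), the Kullback–Leibler divergence between the two conditional laws is $O(N\beta_1^2N^{-2/3})=o(1)$. Again by (17), both $\varrho(F_w,\bar h_w)$ and $\mathrm{SNR}(F_w,\bar h_w)$ equal $(t_1+o(1))/\sqrt N$. For the lower bound on $\varrho$, use the filter $w$ itself. After enlarging $\kappa_0$, the pair $(F_w,\bar h_w)$ belongs to the restricted alternative of the theorem.

*Fourth step: the Neyman–Pearson power.* For $F=F_w$, the matrices $R(\omega)-D(\omega)D(\omega)^*$ and $\int R-I$ have bounded rank and bounded norm. The constant $1/(1-\gamma_N)$ therefore satisfies (11) with $\delta=O(1/N)$. By (12), $g=\gamma_N+O(1/N)$. Thus, uniformly on $\mathcal W$,
$$\mu_N=-\log(1-\gamma_N)+O(1/N),\qquad N\sigma_N^2\to\frac\gamma{1-\gamma}.$$
For the channel $\bar h_w$ we have $m=\beta_1T^{-1}w+o(\beta_1)$. Equations (8) and (17) give
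$$\mu_{N,1}-\mu_N=\frac{\beta_1^2\,w^*T^{-1}w}{1-\gamma_N}+o(N^{-1/2})=\frac{t_1+o(1)}{\sqrt N}.$$
Fix $\alpha_1>\alpha$, and consider the test
$$\xi_N>-\log(1-\gamma_N)+z_{\alpha_1}\sqrt{\gamma/((1-\gamma)N)} .$$
By the first step, it is a Neyman–Pearson test between the two mixtures. By Theorems 1 and 2, its size tends to $\alpha_1$ and its power tends to
$$\Phi\big(t_1\sqrt{(1-\gamma)/\gamma}-z_{\alpha_1}\big). \tag{18}$$
So (18) bounds the asymptotic mixture power of every test whose mixture size is at most $\alpha+o(1)$.

*Fifth step: stationary noise.* Take a sequence of tests for model (1) as in the theorem. Let $N_1=N+\lceil\log^2N\rceil$. Let $s'$ be the $N_1$-periodic sequence that agrees with $s$ on $[1-p-q,N+q]$ and vanishes on the rest of a period. It satisfies Assumption 3, and $M/N_1\to c$.

Apply the preceding steps to the periodic model of length $N_1$ with sequence $s'$. For $w\in\mathcal W$, and for the channel $0$ or $\bar h_w$, the samples $y_{1-p},\dots,y_N$ have the same mean as in (1). By the exponential decay of the autocovariances, the two covariance matrices differ by $o(1)$ in Frobenius norm. Their eigenvalues are bounded below, so the two laws are at total variation distance $o(1)$, uniformly on $\mathcal W$.

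Applied to these samples, the given tests have mixture size at most $\alpha+o(1)$. Their mixture power is at least their worst-case $P_d$ minus $o(1)$. Hence $\limsup\inf P_d$ is at most (18). Let $\alpha_1\downarrow\alpha$ and $t_1\downarrow t$. ∎

### Proof of Corollary 1

(i) By the matrix Fejér–Riesz theorem, $F^{-1}=A^*A$ for some $A(\omega)=\sum_{k=0}^pA_ke^{-ik\omega}$. Put $\mathbf A=(A_0,\dots,A_p)$, so that $\mathbf AD=A$. Since $L=p+q+1$, we can write $A(\omega)h(\omega)=Be(\omega)$, with $\|B\|_F^2=\mathrm{SNR}$. Then
$$\mathbf Am=B\bar\Lambda,\qquad\mathbf AT^{-1}\mathbf A^*=(1-\gamma_N)I .$$
Using $T\ge\mathbf A^*(\mathbf AT^{-1}\mathbf A^*)^{-1}\mathbf A$, we obtain
$$\operatorname{Tr}(\bar\Lambda^{-1}m^*Tm)\ge\frac{\operatorname{Tr}B\bar\Lambda B^*}{1-\gamma_N}\ge\frac{\lambda_{\min}(\bar\Lambda)}{1-\gamma_N}\,\mathrm{SNR}.$$
We have $0\le1-g\le1$ and $\int(1-g)=1-\gamma_N$. Fact (S) with $\delta=(1-\gamma)/2$ therefore gives $\lambda_{\min}(\bar\Lambda)\ge\lambda_0>0$ for $N$ large, where $\lambda_0$ depends only on $\gamma$ and $L$. The taps are $O(N^{-1/4})$, because $F^{-1}\ge\kappa^{-2}I$. Equations (7), (8) and (15) give the lower bound, with
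$$\zeta=\frac{\lambda_0^2}{L\sqrt\gamma\,(1-\gamma)} .$$
The upper bound is Theorem 3(ii) applied to the training sequence $(s_{n-p})$, for which the taps $-p,\dots,0$ become $0,\dots,p$.

(ii) Fix $\gamma_1<1$. Restrict to problems in which only $\lfloor\gamma_1N/(p+1)\rfloor$ sensors carry signal or correlated noise, and the others carry independent standard white noise. Any test is then a randomized test for the smaller array. For $\kappa$ large, part (i) bounds its worst-case power by $\Phi\big(t\sqrt{(1-\gamma_1)/\gamma_1}-z_\alpha\big)$. This tends to $\alpha$ as $\gamma_1\uparrow1$. ∎
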